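\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\LA}{\mathcal{L}(A)}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\op}{\overline{p}}

\begin{document}

\title{Strategy-proofness under winner information\\ and the veto core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a counterpart of the Gibbard-Satterthwaite Theorem for individuals who know the outcome of sincere voting but not the preferences of the others. Every resolute social choice correspondence that is strategy-proof under this information selects from the core of the veto rights it grants. No monotonicity or symmetry assumption is needed. Conversely, every maximal distribution of veto rights whose core is never empty is granted by such a correspondence. In particular, any $s$ out of $n$ individuals can be entitled to veto any $k$ out of $m$ alternatives if and only if $k/m<s/n$. Moulin's proportional veto principle is therefore the exact limit of strategy-proofness under winner information. When $2n>m$, this limit is attained by an anonymous rule, veto by consumption. Finally, under the Kelly extension rule, a strategy-proof Condorcet consistent correspondence can pick a single winner in only a vanishing share of the Condorcet paradoxes.
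\end{abstract}

\section{Introduction}

A society of $n$ individuals has to choose among $m$ alternatives on the basis of the rankings that its members report. A social choice correspondence ({\sc scc}) assigns a nonempty set of winners to each list of rankings, and it is resolute if there is always one winner. By the Gibbard-Satterthwaite Theorem (Gibbard 1973; Satterthwaite 1975), a resolute {\sc scc} with at least three possible outcomes that nobody can manipulate gives all the power to one individual.

The manipulator in that theorem knows every other ballot. Conitzer et al.\ (2011), Reijngoud and Endriss (2012) and Gori (2021) consider instead an individual who has partial information, and who lies only when lying cannot hurt her and may help her. A central case is \emph{winner information}, in which she knows only who wins if she votes sincerely. For resolute {\sc scc}s, strategy-proofness under winner information coincides with the regret-free truth-telling of Arribillaga et al.\ (2022). Berzi et al.\ (2025) extend the notion to all {\sc scc}s by means of the Kelly (1977) extension rule.

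The known results concern particular families of rules or rely on additional axioms. The Borda, plurality and Copeland rules are manipulable under winner information, apart from special cases, whereas suitable versions of the negative plurality and maxmin rules are not (Reijngoud and Endriss 2012; Endriss et al.\ 2016; Arribillaga et al.\ 2022; Berzi et al.\ 2025). Arribillaga et al.\ (2022) also exclude nondictatorial rules that depend only on top alternatives, and Condorcet consistent rules that satisfy a monotonicity condition. Berzi et al.\ (2025) show that a monotonicity condition and a sensitivity condition together imply manipulability. These results leave open the question that Gibbard and Satterthwaite answered for complete information: \emph{how can power be distributed by a strategy-proof rule?}

We address that question for arbitrary resolute {\sc scc}s. Power is described by veto rights. A coalition has the right to veto a set of alternatives if it excludes them by ranking them last. A distribution of rights is stable if its core is nonempty at every preference profile. It is maximal if, whenever a coalition cannot veto a set, the opposite coalition can veto the opposite set. Our main result (Theorem \ref{main}) is the following.
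\begin{quote}
\emph{A maximal distribution of veto rights is granted by some resolute {\sc scc} that is strategy-proof under winner information if and only if it is stable.}
\end{quote}
Necessity holds without maximality. It follows from a structural fact (Theorem \ref{invariance}): strategy-proofness alone forces the winner to be unaffected by whatever an individual does with the part of her ranking from the winner upwards. Sufficiency is proved by an explicit construction, which stays strategy-proof when each individual also sees the ballots of all those who precede her.

For rights that depend only on cardinalities we get a complete answer for all $m$ and $n$. Any $s$ individuals can be allowed to veto any $k$ alternatives exactly when $k/m<s/n$ (Theorem \ref{proportional}). This is the proportional veto principle of Moulin (1981b). It follows that the share of first places needed to guarantee victory must exceed $1-1/m$, and that the Condorcet impossibility of Arribillaga et al.\ (2022) holds with no monotonicity assumption (Corollary \ref{majority}). For $2n>m$ we show that the bound is attained by veto by consumption (Theorem \ref{consumption}). That anonymous rule is due to Ianovski and Kondratev (2021), who list its susceptibility to manipulation among the questions to be studied. We end with two results for {\sc scc}s that are not resolute.

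Several of our tools are classical. Voting by veto goes back to Mueller (1978), and Moulin (1981a) studies it with prudent voters. The invariance property of Theorem \ref{invariance} combines the monotonicity and top-invariance conditions that Barber\`a and Dutta (1982) obtain for a different solution concept, protective equilibrium. Distributions of veto rights are the effectivity functions of Moulin and Peleg (1982), who show that the maximal and stable ones are those arising from implementation in strong Nash equilibrium. Our theorem says that the same class is singled out by the incentives of isolated individuals who know only the winner.

\section{Preliminaries}

Let $A$ be a set of $m\ge 2$ alternatives and let $I=\{1,\dots,n\}$, with $n\ge 2$, be the set of individuals. We denote by $\LA$ the set of linear orders on $A$. For $q\in\LA$, the writing $x\succ_q y$ means that $x$ is better than $y$, and we put $L_q(x)=\{y\in A:x\succeq_q y\}$.

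We list orders \emph{from worst to best} within angle brackets. Thus $\langle X,x,Y\rangle$ is an order with the set $X$ at the bottom, then $x$, and the set $Y$ at the top. The order inside each set is arbitrary unless specified.

Elements of $\LA^I$ are preference profiles. If $\op$ lists the preferences of the individuals other than $i$, then $(\op,q[i])$ is the profile obtained by assigning $q$ to $i$. A {\sc scc} $F$ maps each profile to a nonempty subset of $A$. If $F$ is resolute, we write $F(p)=z$ for $F(p)=\{z\}$.

A {\sc scc} is anonymous if it is invariant under permutations of $I$, and neutral if it commutes with permutations of $A$. It is unanimous if an alternative ranked first by everybody is the only winner. It is Pareto optimal if it never selects an alternative to which everybody prefers the same other alternative. A Condorcet winner is an alternative that is preferred to each other alternative by more than $n/2$ individuals. A {\sc scc} is Condorcet consistent if such an alternative, when it exists, is the only winner.

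\section{Manipulation under winner information}

The Kelly extension of $q\in\LA$ is the partial order $\mathbf K(q)$ on nonempty subsets of $A$ in which $B'\succeq_{\mathbf K(q)}B$ means that $B'=B$ or that $x\succeq_q y$ for all $x\in B'$ and $y\in B$.

\begin{definition}\label{def-sp}
A {\sc scc} $F$ is winner-manipulable if there are $i\in I$, $q,q'\in\LA$ and $B\subseteq A$ such that the set $\omega=\{\op\in\LA^{I\setminus\{i\}}:F(\op,q[i])=B\}$ satisfies the following conditions:
\begin{itemize}
\item $F(\op,q'[i])\succeq_{\mathbf K(q)}B$ for every $\op\in\omega$;
\item $F(\op,q'[i])\neq B$ for some $\op\in\omega$.
\end{itemize}
Otherwise $F$ is winner-strategy-proof.
\end{definition}

This is the $\Omega^F$-$\mathbf K$-strategy-proofness of Berzi et al.\ (2025). For resolute $F$ it says that every profitable lie is risky. That is, if $F(\op,q'[i])\succ_q F(\op,q[i])=z$, then there is $\op^*$ with
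\[
F(\op^*,q[i])=z\succ_q F(\op^*,q'[i]).
\]

\section{Veto structures}

We shall remove individuals one at a time, so we define veto rights for any $J\subseteq I$, including $J=\varnothing$.

\begin{definition}
A veto structure on $J$ is a set $V$ of pairs $(S,X)$, with $S\subseteq J$ and $X\subseteq A$, such that
\begin{itemize}
\item[\rm(V1)] $(S,\varnothing)\in V$ and $(S,A)\notin V$ for every $S\subseteq J$;
\item[\rm(V2)] if $(S,X)\in V$, $S\subseteq T\subseteq J$ and $Y\subseteq X$, then $(T,Y)\in V$.
\end{itemize}
It is maximal if, for all $S\subseteq J$ and $X\subseteq A$, exactly one of $(S,X)$ and $(J\setminus S,A\setminus X)$ belongs to $V$.
\end{definition}

We read $(S,X)\in V$ as ``$S$ may veto $X$''. In the language of effectivity functions, $S$ is effective for $A\setminus X$.

A pair $(S,X)$ \emph{blocks} $z$ at $p\in\LA^J$ if $z\in X$ and every member of $S$ prefers every element of $A\setminus X$ to $z$. The set of alternatives blocked at $p$ by no pair in $V$ is denoted by $\Core(V,p)$. The structure $V$ is \emph{stable} if $\Core(V,p)\ne\varnothing$ for every $p$.

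\begin{definition}
A {\sc scc} $F$ grants $(S,X)$ if $F(p)\cap X=\varnothing$ whenever every member of $S$ ranks all of $X$ below all of $A\setminus X$. It grants a veto structure $V$ on $I$ if it grants every pair in $V$.
\end{definition}

For example, $F$ is unanimous exactly when it grants all the pairs $(I,A\setminus\{x\})$. No {\sc scc} grants both $(S,X)$ and $(I\setminus S,A\setminus X)$, so nothing can be added to a maximal structure.

A {\sc scc} that always selects from $\Core(V,p)$ grants $V$. The converse is false in general. The plurality rule, for instance, lets any strict majority veto all the alternatives but one, and the core of those rights is empty at a Condorcet cycle.

\section{Main results}

\subsection{A necessary condition for winner-strategy-proofness}

Let $z$ be the $(k+1)$-th worst alternative of $q$, where $k\ge0$. We say that $q'$ \emph{agrees with $q$ below $z$} if $q$ and $q'$ have the same $k$ worst alternatives in the same order. The other alternatives, $z$ included, may be arranged in $q'$ in any way.

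\begin{definition}
A resolute {\sc scc} $F$ is upper invariant if $F(\op,q[i])=z$ implies $F(\op,q'[i])=z$ for every $q'$ that agrees with $q$ below $z$.
\end{definition}

\begin{theorem}\label{invariance}
Every resolute and winner-strategy-proof {\sc scc} is upper invariant.
\end{theorem}

\begin{proof}
Let $F$ be such a {\sc scc} and fix $i\in I$. We prove the following statement by induction on $k\in\{0,\dots,m-1\}$.
\begin{quote}
$(H_k)$ If $q$ and $q'$ have the same $k$ worst alternatives in the same order, and $F(\op,q[i])$ is among the $k+1$ worst alternatives of $q$, then $F(\op,q'[i])=F(\op,q[i])$.
\end{quote}
Take such $q$ and $q'$, and let $C$ be the set of their $k$ worst alternatives. For every $\op$,
\begin{equation}\label{inC}
\text{if $F(\op,q[i])\in C$ or $F(\op,q'[i])\in C$, then $F(\op,q[i])=F(\op,q'[i])$.}
\end{equation}
This is vacuous for $k=0$. For $k\ge1$ it follows from $(H_{k-1})$, applied both to $(q,q')$ and to $(q',q)$.

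It remains to consider the $(k+1)$-th worst alternative $z$ of $q$. Let $\omega=\{\op:F(\op,q[i])=z\}$. By \eqref{inC}, every $\op\in\omega$ satisfies $F(\op,q'[i])\notin C$, that is, $F(\op,q'[i])\succeq_q z$. The first condition of Definition \ref{def-sp} thus holds, so the second one must fail. Hence $F(\op,q'[i])=z$ for all $\op\in\omega$.
\end{proof}

In particular, raising the winner never makes it lose, and reordering the alternatives above it has no effect. The monotonicity conditions assumed by Arribillaga et al.\ (2022) and Berzi et al.\ (2025) are therefore automatic for resolute winner-strategy-proof {\sc scc}s.

\begin{proposition}\label{core}
If a resolute and winner-strategy-proof {\sc scc} $F$ grants $(S,X)$, then there is no profile $p$ at which $(S,X)$ blocks $F(p)$.
\end{proposition}

\begin{proof}
Suppose that $(S,X)$ blocks $z=F(p)$. Every member of $S$ ranks all of $A\setminus X$ above $z$. She can thus move $A\setminus X$ to the top of her ranking without changing it below $z$. Let the members of $S$ do so one after the other. By Theorem \ref{invariance} the winner is still $z\in X$. But all the members of $S$ now rank $X$ at the bottom, a contradiction.
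\end{proof}

\subsection{The rights that can be granted}

\begin{theorem}\label{main}
Let $V$ be a veto structure on $I$.
\begin{itemize}
\item[$(i)$] If a resolute and winner-strategy-proof {\sc scc} $F$ grants $V$, then $F(p)\in\Core(V,p)$ for every $p$. In particular, $V$ is stable.
\item[$(ii)$] If $V$ is maximal and stable, then it is granted by a resolute and winner-strategy-proof {\sc scc} $F_V$.
\end{itemize}
Hence a maximal veto structure is granted by some resolute and winner-strategy-proof {\sc scc} if and only if it is stable.
\end{theorem}

Part $(i)$ is immediate from Proposition \ref{core}. Part $(ii)$ is proved in Appendix \ref{app-serial}. In the rule $F_V$ the individuals act in turn. Each one removes as many of her worst alternatives as she may, and lends her remaining power to any later coalition that wants to remove her next worst alternative.

The proof gives more than is stated. Any lie of individual $i$ that can change the outcome is risky, and the risk is realized by changing only the ballots of $i+1,\dots,n$. So $F_V$ remains strategy-proof if each individual $i$ knows the preferences of $1,\dots,i-1$ in addition to the winner.

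\subsection{The proportional veto principle}

The proportional veto structure is
\[
V^{\mathrm{prop}}=\left\{(S,X):X=\varnothing\ \text{ or }\ \frac{|X|}{m}<\frac{|S|}{n}\right\}.
\]
Its core is the proportional veto core of Moulin (1981b).

\begin{theorem}\label{proportional}
Let $1\le s\le n$ and $1\le k\le m-1$. There is a resolute and winner-strategy-proof {\sc scc} that grants all the pairs $(S,X)$ with $|S|=s$ and $|X|=k$ if and only if
\[
\frac km<\frac sn .
\]
Moreover, a single resolute, neutral and winner-strategy-proof {\sc scc} grants the whole of $V^{\mathrm{prop}}$.
\end{theorem}

The proof is in Appendix \ref{app-prop}. The bound in the first part of the next corollary is the one that Nakamura (1979) gives for the core of a quota game.

\begin{corollary}\label{majority}
Let $m\ge3$ and let $F$ be resolute and winner-strategy-proof.
\begin{itemize}
\item[$(i)$] If $F$ selects any alternative ranked first by at least $s\le n$ individuals, then $s>(1-1/m)\,n$. This bound is sharp.
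\item[$(ii)$] If $F$ is unanimous, then it is Pareto optimal.
\item[$(iii)$] If $F$ selects any alternative ranked first by more than $n/2$ individuals, and in particular if $F$ is Condorcet consistent, then $n=2$ or $(m,n)=(3,4)$. In those cases a resolute, Condorcet consistent and winner-strategy-proof {\sc scc} exists.
\end{itemize}
\end{corollary}

\begin{proof}
Part $(i)$ is Theorem \ref{proportional} with $k=m-1$. For $(ii)$, if everybody prefers $y$ to $z$, then $(I,A\setminus\{y\})$ blocks $z$, and Proposition \ref{core} applies.

For $(iii)$, take $s=\lfloor n/2\rfloor+1$. The inequality in $(i)$ becomes $m(\lceil n/2\rceil-1)<n$, which holds exactly when $n=2$ or $(m,n)=(3,4)$. In those cases $(S,A\setminus\{x\})\in V^{\mathrm{prop}}$ whenever $|S|\ge s$. Every alternative other than a Condorcet winner $x$ is blocked by such a pair. The {\sc scc} of Theorem \ref{proportional} selects from the core by Theorem \ref{main}$(i)$, so it is Condorcet consistent.
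\end{proof}

\subsection{Veto by consumption}

The rules $F_V$ depend on an ordering of the individuals. That dependence can be avoided unless there are very few individuals.

Give one unit of mass to each alternative. From time $0$ on, each individual consumes, at unit speed, the worst alternative for her among those not yet exhausted. The process ends at time $m/n$. Let $VC(p)$ be the set of alternatives exhausted exactly at that time. This is veto by consumption (Ianovski and Kondratev 2021). Given a fixed linear order $\rhd$ on $A$, let $VC_\rhd(p)$ be the $\rhd$-best element of $VC(p)$.

\begin{theorem}\label{consumption}
If $2n>m$, then $VC_\rhd$ is winner-strategy-proof. It is also resolute, anonymous and Pareto optimal, and it grants $V^{\mathrm{prop}}$.
\end{theorem}

The proof is in Appendix \ref{app-vc}. It is useful to compare $VC_\rhd$ with the anonymous rules previously known to be winner-strategy-proof in large societies. Negative plurality with a fixed tie-breaking order is not unanimous. Maxmin with a fixed tie-breaking order selects the same alternative at all the profiles where each alternative is ranked last by somebody. The rule $VC_\rhd$ instead grants the largest symmetric system of rights that Theorem \ref{proportional} allows.

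\subsection{Correspondences that are not resolute}

With ties, a lie may be deterred by an outcome that is Kelly-incomparable with the sincere one, and the induction in Theorem \ref{invariance} does not go through. Two conclusions survive.

Following Berzi et al.\ (2025), $F$ is \emph{weakly set-monotonic} if the following holds. Whenever $F(p)=\{z\}$ and one individual swaps two adjacent alternatives above $z$, thereby raising $y$, the new outcome is contained in $\{y,z\}$.

\begin{proposition}\label{wsm}
Let $F$ be a weakly set-monotonic and winner-strategy-proof {\sc scc} that grants $V$. If $F(p)=\{z\}$, then $z\in\Core(V,p)$.
\end{proposition}

\begin{proof}
As Berzi et al.\ (2025) observe, such a swap always produces a set that is Kelly-better than or equal to $\{z\}$. By winner-strategy-proofness it produces $\{z\}$. The changes made in the proof of Proposition \ref{core} are sequences of such swaps, so that proof applies.
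\end{proof}

The second conclusion needs no monotonicity. It is proved in Appendix \ref{app-cond}.

\begin{theorem}\label{condorcet}
Fix $m\ge3$. For every $n$, let $F_n$ be a Condorcet consistent and winner-strategy-proof {\sc scc} for $n$ individuals. The fraction of profiles that have no Condorcet winner and at which $F_n$ selects a single alternative tends to $0$ as $n\to\infty$.
\end{theorem}

The fraction of profiles without a Condorcet winner has a positive limit, about $0.088$ for $m=3$ (Guilbaud 1952). A Condorcet consistent {\sc scc} can thus be winner-strategy-proof only by declaring a tie in almost all of them.

\section{Conclusion}

Restricting information to the identity of the winner replaces the dictatorship of the Gibbard-Satterthwaite Theorem with stability of the core. Every maximal and stable distribution of veto rights becomes compatible with sincere voting, and no unstable distribution does. Among symmetric rights the boundary is proportional veto power. Majority rule lies beyond it.

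Two questions remain open. For a structure that is neither maximal nor determined by cardinalities, we have shown that stability is necessary and that being contained in a maximal stable structure is sufficient. We do not know whether stability alone suffices. We also do not know whether, for all $m$ and $n$ with $2n\le m$, the structure $V^{\mathrm{prop}}$ can be granted by a resolute winner-strategy-proof {\sc scc} that is anonymous.

\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{main}$(ii)$}\label{app-serial}

Call a veto structure $V$ on $J$ \emph{admissible} if it is maximal and, for all $(S,X),(T,Y)\in V$,
\begin{itemize}
\item[(A1)] $S\cap T=\varnothing$ implies $(S\cup T,X\cup Y)\in V$;
\item[(A2)] $X\cup Y=A$ implies $(S\cap T,X\cap Y)\in V$.
\end{itemize}
These are the superadditivity and subadditivity of effectivity functions. The first lemma is known (see Abdou and Keiding 1991), and we include its short proof.

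\begin{lemma}\label{admissible}
Every maximal and stable veto structure is admissible.
\end{lemma}

\begin{proof}
If (A1) fails, maximality gives $(J\setminus(S\cup T),A\setminus(X\cup Y))\in V$. We then have three disjoint coalitions that may veto three sets covering $A$. When each coalition ranks its own set at the bottom, the core is empty.

If (A2) fails, put $R=J\setminus(S\cap T)$, $B_1=A\setminus X$, $B_2=A\setminus Y$ and $B_3=X\cap Y$. The sets $B_1,B_2,B_3$ partition $A$, and $(R,A\setminus B_3)\in V$ by maximality. Nobody belongs to all of $S,T,R$. So there is a profile at which $S$ ranks $B_1$ above $B_2$, $T$ ranks $B_2$ above $B_3$, and $R$ ranks $B_3$ above $B_1$. The three pairs block the elements of $B_2$, $B_3$ and $B_1$, respectively, and the core is again empty.
\end{proof}

Let $V$ be admissible on $J$. An alternative $x$ is \emph{removed} in $V$ if $(\varnothing,\{x\})\in V$, and \emph{available} otherwise. We use the following facts repeatedly.
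\begin{itemize}
\item A removed alternative is blocked at every profile.
\item By (A1), if $(S,X)\in V$ and all the elements of $Y$ are removed, then $(S,X\cup Y)\in V$.
\item By maximality, $x$ is available if and only if $(J,A\setminus\{x\})\in V$.
\item If $J=\varnothing$, exactly one alternative is available and it forms the core. This follows from (V1) and the previous facts.
\end{itemize}

Now let $J\neq\varnothing$, $i=\min J$, $J'=J\setminus\{i\}$ and $q\in\LA$. Let $w=w(V,q)$ be the $q$-worst alternative such that $(\{i\},L_q(w))\notin V$. It exists by (V1). Write $L=L_q(w)$, so that
\begin{equation}\label{threshold}
(\{i\},L\setminus\{w\})\in V,\qquad (J',A\setminus L)\in V,
\end{equation}
the second statement by maximality. Define $V^q$ by declaring, for $S\subseteq J'$ and $X\subseteq A$,
\begin{equation}\label{reduced}
(S,X)\in V^q\iff
\begin{cases}
(S,X\setminus L)\in V&\text{if }w\notin X,\\
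(S\cup\{i\},X\cup L)\in V&\text{if }w\in X.
\end{cases}
\end{equation}
Removing one player at a time is a standard way of finding elements of a core. What is needed here is the effect of this particular reduction on incentives.

\begin{lemma}\label{reduction}
The set $V^q$ is an admissible veto structure on $J'$. Moreover, for $S\subseteq J'$:
\begin{itemize}
\item[$(a)$] if $(S,X)\in V^q$, then $(S,X\setminus L)\in V$;
\item[$(b)$] if $(S,X)\in V$, then $(S,X)\in V^q$;
\item[$(c)$] every alternative $q$-worse than $w$ is removed in $V^q$;
\item[$(d)$] $\Core(V^q,\op)\subseteq\Core(V,(\op,q[i]))$ for every $\op\in\LA^{J'}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $w\notin X$, part $(a)$ is the definition and part $(b)$ follows from (V2). Let $w\in X$. For $(a)$, apply (A2) to $(S\cup\{i\},X\cup L)$ and $(J',A\setminus L)$. For $(b)$, apply (A1) to $(S,X)$ and $(\{i\},L\setminus\{w\})$. Part $(c)$ holds because $(\varnothing,\varnothing)\in V$.

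Property (V1) for $V^q$ is immediate. So is (V2), except when passing from a set $X$ containing $w$ to a subset $Y$ that omits $w$, and that case follows from $(a)$.

To check maximality we may assume $w\notin X$. Then \eqref{reduced} tests $(S,X)$ by the pair $(S,X\setminus L)$, and tests $(J'\setminus S,A\setminus X)$ by the pair $(J\setminus S,A\setminus(X\setminus L))$. Exactly one of those belongs to $V$.

Let $(S,X),(T,Y)\in V^q$. For (A1), assume $S\cap T=\varnothing$. By symmetry and (V2) we may assume $w\notin Y$, since if $w\in X\cap Y$ we can delete it from $Y$. Then $(T,Y\setminus L)\in V$. Applying (A1) in $V$ to this pair and to the pair that tests $(S,X)$, we obtain the pair that tests $(S\cup T,X\cup Y)$.

For (A2), assume $X\cup Y=A$ and, by symmetry, $w\in X$. Then $(S\cup\{i\},X\cup L)\in V$. If $w\in Y$, we apply (A2) in $V$ with $(T\cup\{i\},Y\cup L)$ and get $((S\cap T)\cup\{i\},(X\cap Y)\cup L)\in V$. If $w\notin Y$, we apply it with $(T,Y\setminus L)$ and get $(S\cap T,(X\cap Y)\setminus L)\in V$. In both cases $(S\cap T,X\cap Y)\in V^q$.

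For $(d)$, let $z\in\Core(V^q,\op)$. By $(c)$, $z\succeq_q w$. Suppose that $(T,X)\in V$ blocks $z$ at $(\op,q[i])$. If $i\notin T$, then $(T,X)\in V^q$ by $(b)$. If $i\in T$, then $L\subseteq L_q(z)\subseteq X$, so $(T\setminus\{i\},X)\in V^q$ by \eqref{reduced}. Either way $z$ is blocked in $V^q$, a contradiction.
\end{proof}

We define $F_V:\LA^J\to A$ recursively. If $J=\varnothing$, its value is the available alternative. Otherwise
\[
F_V(\op,q[i])=F_{V^q}(\op).
\]
By Lemma \ref{reduction}$(d)$ and induction,
\begin{equation}\label{selects}
F_V(p)\in\Core(V,p)\qquad\text{for every }p\in\LA^J.
\end{equation}
In particular, $F_V(p)$ is available in $V$.

For admissible $V$ and $W$ on the same set $J$, write $V\le_z W$ if every $(S,X)\in V$ with $z\notin X$ belongs to $W$. Thus the rivals of $z$ are at least as easy to veto in $W$ as in $V$.

\begin{lemma}\label{comparison}
If $V\le_z W$ and $F_V(p)=z$, then $F_W(p)=z$.
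\end{lemma}

\begin{proof}
We use induction on $|J|$. If $J=\varnothing$, then $(\varnothing,A\setminus\{z\})$ belongs to $V$ and hence to $W$, so $z$ is the alternative available in $W$.

Let $J\ne\varnothing$, and put $q=p(i)$, $w=w(V,q)$, $L=L_q(w)$ and $w'=w(W,q)$. It is enough to prove $V^q\le_z W^q$. Since $z$ is available in $V^q$, Lemma \ref{reduction}$(c)$ gives $z\succeq_q w$. So $z\notin L\setminus\{w\}$, and \eqref{threshold} yields $(\{i\},L\setminus\{w\})\in W$. Therefore $w'\succeq_q w$. Take $(S,X)\in V^q$ with $z\notin X$.

Suppose that $w'=w$. If $w\in X$, then $z\ne w$ and so $z\notin L$. Hence, in both cases of \eqref{reduced}, the set in the testing pair omits $z$. That pair belongs to $V$ and thus to $W$, which gives $(S,X)\in W^q$.

Suppose that $w'\succ_q w$. By Lemma \ref{reduction}$(a)$, the pair $(S,X\setminus L)$ belongs to $V$. So it belongs to $W$, and by Lemma \ref{reduction}$(b)$ to $W^q$. All the elements of $L$ are removed in $W^q$ by Lemma \ref{reduction}$(c)$. Hence $(S,X)\in W^q$.
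\end{proof}

\begin{lemma}\label{risk}
Let $V$ be admissible on $J\neq\varnothing$ and let $i=\min J$. Suppose that $F_V(\op,q[i])=z\ne F_V(\op,q'[i])$. Then there is $\op^*\in\LA^{J'}$ such that
\[
F_V(\op^*,q[i])=z\succ_q F_V(\op^*,q'[i]).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{comparison}, the relation $V^q\le_z V^{q'}$ fails. So there is a pair $(S,X)\in V^q\setminus V^{q'}$ with $z\notin X$.

We claim that some $x\in X$ with $z\succ_q x$ is available in $V^{q'}$. Let $X^+=\{y\in X:y\succ_q z\}$. As $z$ is available in $V^q$, we have $z\succeq_q w(V,q)$, so $X^+$ is disjoint from $L_q(w(V,q))$. Lemma \ref{reduction}$(a)$ and (V2) give $(S,X^+)\in V$. Lemma \ref{reduction}$(b)$, applied to $q'$, then gives $(S,X^+)\in V^{q'}$. If all of $X\setminus X^+$ were removed in $V^{q'}$, we would have $(S,X)\in V^{q'}$. This proves the claim.

Put $H=A\setminus(X\cup\{z\})$ and define
\[
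\op^*(j)=
\begin{cases}
\langle X\setminus\{x\},\,x,\,H,\,z\rangle&\text{if }j\in S,\\
\langle H,\,z,\,X\setminus\{x\},\,x\rangle&\text{if }j\in J'\setminus S.
\end{cases}
\]
In $V^q$, the pair $(S,X)$ blocks every element of $X$. The pair $(J',A\setminus\{z\})$ belongs to $V^q$ because $z$ is available, and it blocks every element of $H$. By \eqref{selects}, $F_{V^q}(\op^*)=z$.

The pair $(J'\setminus S,A\setminus X)$ belongs to $V^{q'}$ by maximality, and it blocks every element of $A\setminus X$. The pair $(J',A\setminus\{x\})$ belongs to $V^{q'}$ because $x$ is available, and it blocks every element of $X\setminus\{x\}$. By \eqref{selects}, $F_{V^{q'}}(\op^*)=x$.
\end{proof}

\begin{proposition}\label{serial}
If $V$ is admissible on $I$, then $F_V$ grants $V$ and is winner-strategy-proof.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{selects}. Suppose that, at some profile, individual $i$ changes the outcome $z$ by reporting $q'$ instead of $q$. Reducing $V$ successively by the ballots of $1,\dots,i-1$ gives an admissible structure on $\{i,\dots,n\}$. Lemma \ref{risk}, applied to that structure, provides ballots for $i+1,\dots,n$ at which $q$ yields $z$ and $q'$ yields an alternative $q$-worse than $z$.
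\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Apply Lemma \ref{admissible} and Proposition \ref{serial}.
\end{proof}

\subsection{Proof of Theorem \ref{proportional}}\label{app-prop}

Assume first that $k/m\ge s/n$. We use a cyclic profile, as in the classical proofs of instability (Moulin 1981b). Identify $A$ with $\mathbb Z/m\mathbb Z$. For $j\in\mathbb Z$ put $t_j=\lfloor jm/n\rfloor \bmod m$, which depends only on $j$ modulo $n$. Let individual $j$ rank $t_j$ first, $t_j+1$ second, and so on.

Fix an integer $x$, regarded also as an alternative. The condition $x+1\le jm/n<x+k+1$ defines a half-open interval of length $kn/m$. That length is at least $s$ and less than $n$, so the interval contains at least $s$ integers, which are distinct modulo $n$. Hence there is a coalition $S$ of $s$ individuals whose best alternatives lie in $\{x+1,\dots,x+k\}$. Each of them prefers all of $x+k,\dots,x+m-1$ to $x$. So $(S,\{x,\dots,x+k-1\})$ blocks $x$. Since $x$ is arbitrary, Proposition \ref{core} shows that no resolute winner-strategy-proof {\sc scc} grants all the pairs with $|S|=s$ and $|X|=k$.

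It remains to grant $V^{\mathrm{prop}}$. Give weight $m$ to each of the individuals $1,\dots,n-1$ and weight $m-1$ to individual $n$. Let $\mu(S)$ be the total weight of $S$, and put
\[
V=\{(S,X):\mu(S)\ge n|X|\}.
\]
Since $\mu(I)=nm-1$ and the weights are integers, $V$ is a maximal veto structure. Property (A1) is clear. If $(S,X),(T,Y)\in V$ and $X\cup Y=A$, then
\[
\mu(S\cap T)\ge\mu(S)+\mu(T)-\mu(I)>n(|X|+|Y|-m)=n|X\cap Y|,
\]
which gives (A2). If $|X|/m<|S|/n$, then $n|X|\le m|S|-1\le\mu(S)$, so $V^{\mathrm{prop}}\subseteq V$.

By Proposition \ref{serial}, $F_V$ is winner-strategy-proof and grants $V^{\mathrm{prop}}$. It is neutral because neither $V$ nor the reduction \eqref{reduced} depends on the names of the alternatives. \qed

\medskip
For this $V$, the rule $F_V$ is a version of Moulin's voting by veto tokens in which each individual spends all her tokens in a single turn.

\subsection{Proof of Theorem \ref{consumption}}\label{app-vc}

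Write $F=VC_\rhd$. It is clearly resolute and anonymous. It selects from the proportional veto core (Ianovski and Kondratev 2021). Indeed, if $(S,X)$ blocks $z\in VC(p)$, the members of $S$ never consume anything outside $X$. So $|S|m/n\le|X|$, and $(S,X)\notin V^{\mathrm{prop}}$. Thus $F$ grants $V^{\mathrm{prop}}$. It is Pareto optimal because $(I,A\setminus\{y\})\in V^{\mathrm{prop}}$ for all $y$.

The next lemma compares exhaustion times, a standard device for eating procedures (Bogomolnaia and Moulin 2001).

\begin{lemma}\label{vc-invariant}
$F$ is upper invariant.
\end{lemma}

\begin{proof}
Let $F(p)=z$, and let $p'$ be obtained by replacing one ballot with a ballot that agrees with it below $z$. It suffices to prove that $z\in VC(p')\subseteq VC(p)$. Let $\tau(x)$ and $\tau'(x)$ be the exhaustion times of $x$ at $p$ and at $p'$.

We show that $\tau'(x)\le\tau(x)$ for all $x\ne z$, by induction in increasing order of $\tau(x)$. Suppose that individual $j$ consumes $x$ at time $t$ at $p$. Every $u$ that she ranks below $x$ satisfies $\tau(u)\le t<\tau(x)$. No such $u$ equals $z$, because $\tau(z)=m/n$. So she ranks $x$ below $z$, and her ballot at $p'$ is unchanged from the bottom up to $x$ inclusive. By induction, every such $u$ is exhausted at time $t$ at $p'$ too. Therefore
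\begin{equation}\label{consumers}
\text{$j$ consumes $x$ at time $t$ at $p'$, provided that $t<\tau'(x)$.}
\end{equation}
If $\tau'(x)>\tau(x)$, then a full unit of $x$ would be consumed at $p'$ by time $\tau(x)$, which is absurd. This completes the induction and gives $VC(p')\setminus\{z\}\subseteq VC(p)$.

Suppose that $z\notin VC(p')$, and let $y\in VC(p')$. By \eqref{consumers}, at all times the consumers of $y$ at $p$ also consume $y$ at $p'$. The total consumption of $y$ is one in both processes, so the two sets of consumers coincide just before time $m/n$. Just before that time everybody consumes an element of $VC(p')$ at $p'$, and hence also at $p$. Then nobody consumes $z$ at $p$, against $\tau(z)=m/n$.
\end{proof}

Assume now that $2n>m$ and that $F(\op,q'[i])=y\succ_q z=F(\op,q[i])$. Write
\[
q=\langle C,w,\dots\rangle,\qquad q'=\langle C,w',\dots\rangle,\qquad w\ne w',
\]
where $C$ is their longest common bottom segment. By Lemma \ref{vc-invariant}, $z\notin C\cup\{w\}$ and $y\notin C\cup\{w'\}$. Hence $y\succ_q z\succ_q w$. Setting $r=m-|C|$, we get $r\ge3$. If $w'\ne z$, then $y,z,w,w'$ are distinct and $r\ge4$.

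It is enough to find $\op^*$ with $F(\op^*,q[i])=z$ and $F(\op^*,q'[i])=w$. Let $D=A\setminus(C\cup\{z,w\})$, so that $|D|=r-2$. Fix an order on $D$ in which $w'$ is best if $w'\in D$. With $C$ ordered as in $q$, define
\[
a=\langle C,D,z,w\rangle,\qquad b=\langle C,D,w,z\rangle .
\]
We use only the ballots $q,q',a,b$. So everybody first consumes $C$, and the other alternatives are intact when $C$ is exhausted. We restart the clock at that moment, after which the process lasts $r/n$. Note that $2n>r$.

\medskip
\noindent\emph{Case 1: $n\ne r$.} There is an integer $s$ with
\[
1<\frac{sr}{n}<2 .
\]
If $n<r$, take $s=1$. If $n>r$, the interval $(n/r,2n/r)$ has length greater than one. Observe that $s<n$. For $0\le h\le s$, let $p^h$ be the profile at which the first $h$ individuals report $q'$, the next $s-h$ report $q$, and the other $n-s$ report $a$.

Those who report $a$ consume $(n-s)r/n>r-2$ units in total. So $D$ is exhausted before the end, and $VC(p^h)\subseteq\{z,w\}$ for every $h$. At $p^0$, the first $s$ individuals consume $w$ as long as it lasts, and $sr/n>1$. So $w$ is exhausted before the end, and $F(p^0)=z$.

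We claim that $z$ is exhausted before the end at $p^s$, so that $F(p^s)=w$. If $w'=z$, this follows in the same way. Let $w'\neq z$. Then $r\ge4$ and $s<n/2$. There are two possibilities.
\begin{itemize}
\item Those who report $a$ consume nothing of $w'$. Then the first $s$ individuals consume a full unit of $w'$, and hence less than one unit of $w$. So somebody who reports $a$ consumes part of $w$, and she does so only after $z$ is exhausted.
\item Those who report $a$ consume part of $w'$. Then, when $w'$ is exhausted, all of $D$ is exhausted and both $z$ and $w$ are intact. From that moment at least $n-s>s$ individuals consume $z$ and at most $s$ consume $w$. So $z$ is exhausted first.
\end{itemize}
This proves the claim. Hence there is $h$ with $F(p^h)=z$ and $F(p^{h+1})=w$. The two profiles differ only because one individual switches from $q$ to $q'$. By anonymity we may take that individual to be $i$, and this gives $\op^*$.

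\medskip
\noindent\emph{Case 2: $n=r$ and $z\rhd w$.} The process lasts one unit of time. Let everybody except $i$ report $a$. If $i$ reports $q$, she consumes $w$ throughout, while the others consume $D$ and then $z$. So the set of winners is $\{z,w\}$, and $F$ selects $z$. If $i$ reports $q'$, she spends some time on $w'$ and consumes less than one unit of $w$. The others must then consume part of $w$, which they do only after $D$ and $z$ are exhausted. So $F$ selects $w$.

\medskip
\noindent\emph{Case 3: $n=r$ and $w\rhd z$.} Let one individual other than $i$ report $b$, and let the remaining $n-2$ report $a$. Put $t_0=(n-2)/(n-1)<1$.

If $i$ reports $q$, then at time $t_0$ the set $D$ is exhausted, $z$ is intact, and $w$ has mass $1/(n-1)$. Two individuals then consume $w$ and exhaust it after a time $1/(2(n-1))$. Meanwhile $z$ loses only $(n-2)/(2(n-1))<1$. So $F$ selects $z$.

If $i$ reports $q'$ and $w'=z$, then at time $t_0$ the set $D$ is exhausted, $w$ is intact, and $z$ has mass $1/(n-1)$. Then $n-1$ individuals consume $z$ and one consumes $w$. So $F$ selects $w$.

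If $i$ reports $q'$ and $w'\ne z$, then $n=r\ge4$. The others exhaust $D\setminus\{w'\}$ at time $(n-3)/(n-1)<1$, while $i$ is still consuming $w'$. Everybody then consumes $w'$, and $z$ and $w$ are intact when it is exhausted. From that moment at least $n-2\ge2$ individuals consume $z$ and at most two consume $w$. So the set of winners is $\{w\}$ or $\{z,w\}$, and $F$ selects $w$. \qed

\subsection{Proof of Theorem \ref{condorcet}}\label{app-cond}

Let $F$ be winner-strategy-proof and let $z$ be the worst alternative of $q$. Every nonempty set is Kelly-better than or equal to $\{z\}$. Definition \ref{def-sp} thus gives
\begin{equation}\label{bottom}
F(\op,q[i])=\{z\}\ \Longrightarrow\ F(\op,q'[i])=\{z\}\quad\text{for every }q'\in\LA .
\end{equation}

The margin of $x$ over $y$ is the number of individuals who prefer $x$ to $y$ minus the number of those who prefer $y$ to $x$. Call a profile \emph{typical} if
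\begin{itemize}
\item every margin is nonzero and at most $n^{2/3}$ in absolute value;
\item for all distinct $x,y,z$, at least $n/(4m)$ individuals rank $z$ last and prefer $x$ to $y$.
\end{itemize}
At a uniformly random profile, each margin is a sum of $n$ independent fair signs. Each count in the second condition is binomial with mean $n/(2m)$. By the central limit theorem, the fraction of typical profiles tends to $1$.

Let $n$ be so large that $n/(2m)>n^{2/3}$. Suppose that $p$ is typical, has no Condorcet winner, and satisfies $F_n(p)=\{z\}$. Some $y$ has a positive margin over $z$. One after the other, let all the individuals who rank $z$ last move $y$ to the top. By \eqref{bottom}, the outcome is still $\{z\}$.

The margin of $y$ over $z$ has not changed. Its margin over every $x\notin\{y,z\}$ has grown by at least $n/(2m)$, and so is now positive. Hence $y$ is a Condorcet winner, a contradiction. For large $n$, therefore, all the profiles counted in the theorem fail to be typical. \qed

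\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Abdou, J., Keiding, H., 1991. Effectivity Functions in Social Choice. Kluwer, Dordrecht.

Arribillaga, R.P., Bonifacio, A.G., Fernandez, M.A., 2022. Regret-free truth-telling voting rules. arXiv:2208.13853.

Barber\`a, S., Dutta, B., 1982. Implementability via protective equilibria. Journal of Mathematical Economics 10, 49-65.

Berzi, R., Bubboloni, D., Gori, M., 2025. Manipulation of social choice correspondences under incomplete information. arXiv preprint.

Bogomolnaia, A., Moulin, H., 2001. A new solution to the random assignment problem. Journal of Economic Theory 100, 295-328.

Conitzer, V., Walsh, T., Xia, L., 2011. Dominating manipulations in voting with partial information. In: Proceedings of AAAI 2011, 638-643.

Endriss, U., Obraztsova, S., Polukarov, M., Rosenschein, J.S., 2016. Strategic voting with incomplete information. In: Proceedings of IJCAI 2016, 236-242.

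Gibbard, A., 1973. Manipulation of voting schemes: A general result. Econometrica 41, 587-601.

Gori, M., 2021. Manipulation of social choice functions under incomplete information. Games and Economic Behavior 129, 350-369.

Guilbaud, G.-T., 1952. Les th\'eories de l'int\'er\^et g\'en\'eral et le probl\`eme logique de l'agr\'egation. \'Economie Appliqu\'ee 5, 501-584.

Ianovski, E., Kondratev, A.Y., 2021. Computing the proportional veto core. In: Proceedings of AAAI 2021. Extended version: arXiv:2003.09153.

Kelly, J.S., 1977. Strategy-proofness and social choice functions without singlevaluedness. Econometrica 45, 439-446.

Moulin, H., 1981a. Prudence versus sophistication in voting strategy. Journal of Economic Theory 24, 398-412.

Moulin, H., 1981b. The proportional veto principle. Review of Economic Studies 48, 407-416.

Moulin, H., Peleg, B., 1982. Cores of effectivity functions and implementation theory. Journal of Mathematical Economics 10, 115-145.

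Mueller, D.C., 1978. Voting by veto. Journal of Public Economics 10, 57-75.

Nakamura, K., 1979. The vetoers in a simple game with ordinal preferences. International Journal of Game Theory 8, 55-61.

Reijngoud, A., Endriss, U., 2012. Voter response to iterated poll information. In: Proceedings of AAMAS 2012, 635-644.

Satterthwaite, M.A., 1975. Strategy-proofness and Arrow's conditions: Existence and correspondence theorems for voting procedures and social welfare functions. Journal of Economic Theory 10, 187-217.

\endgroup

\end{document}
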